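# A short proof of the Han–Sasaki bound for wiretap channels with causal state information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Han–Sasaki inner bound on secret-message and secret-key rates for a wiretap channel with causal state information at the encoder. It covers all four cases of the theorem at once, with maximal error probability and semantic security. The code hashes each block and writes the hash into the next block. One elementary hashing lemma replaces the superposition codebook, the likelihood encoder and the soft-covering lemmas. Changing one sampling step also proves the non-causal theorem of Bunin et al., on which the original argument rests.

## 1. The theorem

All alphabets are finite and logarithms are binary. The states are i.i.d. with law $W_S$. A memoryless channel $W(y,z\mid s,x)$ takes Alice's input $X$ to Bob's output $Y$ and Eve's output $Z$.

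In a *causal code* of length $N$, Alice has a message $m$ and private randomness $\omega$. Her input $X_t$ is a function of $(m,\omega,S_1,\dots,S_t)$. At the end she computes a key $K$ from $(m,\omega,S^N)$. Bob estimates $(m,K)$ from $Y^N$.

A pair $(R_M,R_K)$ is *achievable* if there are codes with these message and key rates for which

$$
\max_m \Pr[(\hat M,\hat K)\ne(m,K)\mid M=m],\qquad
\max_m\|p_{K\mid M=m}-\mathrm{unif}\|_{\rm TV},\qquad
\max_{p_M} I(M,K;Z^N)
$$

all tend to $0$ as $N\to\infty$. The last condition is semantic security. The *causal capacity region* is the closure of the set of achievable pairs. Limit points are included as in [2], from which [1] takes its definitions.

**Theorem.** Let $(S,U,V,X,Y,Z)$ have law $W_S\,p_{UVX\mid S}\,W$. Suppose that

$$
U=(\tilde U,\varphi(\tilde U,S)),\qquad V=(\tilde V,\psi(\tilde U,\tilde V,S)),\qquad (\tilde U,\tilde V)\text{ is independent of }S, \tag{0}
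$$

for some functions $\varphi,\psi$. Then the causal capacity region contains every nonnegative pair satisfying

$$
R_M\le I(UV;Y)-I(UV;S), \tag{1}
$$

$$
R_M+R_K\le I(V;Y\mid U)-I(V;Z\mid U)-[I(U;S)-I(U;Y)]^+. \tag{2}
$$

Taking each of $\varphi,\psi$ to be either constant or equal to $S$ gives exactly the four cases of the main theorem of Han and Sasaki [1, Theorem 3].

## 2. Previous work and what is new

**Known proofs.** Bunin, Goldfeld, Permuter, Shamai, Cuff and Piantanida [2], extending [3], achieved (1)–(2) for arbitrary $U,V$ when Alice knows the states in advance. Their proof uses a superposition codebook, a likelihood encoder and two strong soft-covering lemmas.

Han and Sasaki [1] take that result as given and argue that its encoder can be run causally. This is the only earlier argument for the full causal theorem that I know of. Section 6 describes a gap in its causal step.

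Earlier direct proofs, by Chia and El Gamal [4], Fujita [5], and Han and Sasaki [6], give special cases of the message rate under weak or strong secrecy. They combine wiretap codebooks with block-Markov key generation.

**What is new.** The contribution is a direct proof of the whole theorem from one hashing lemma, which is proved below. The only outside tools are Hoeffding's inequality, Fano's inequality, and the fact that a memoryless channel of positive capacity has reliable codes of some positive rate. The analysis is the same for every message, so it needs neither expurgation nor a union bound over messages. The internal rates are explicit, so there is no Fourier–Motzkin elimination.

**Credit for the ingredients.**

- The lemma is a case of Slepian–Wolf coding [7] and of the output statistics of random binning [8].
- Encoding by sampling a source conditionally on its hash follows [8, 9].
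- Storing check bits in the next block and decoding backwards is the chaining of Böcherer and Mathar [10]; see also [11]. It is used for wiretap channels in [12, 13].
- Padding the message with a key from the previous block comes from [4]. Taking secret check bits and the pad from one hash of the states appears in [6].

**The idea.** We hash the whole auxiliary sequence $(U^n,V^n)$, and we concede $U^n$ to Eve. Bob needs $nH(UV\mid Y)$ check bits to recover a block. We divide them into two parts:

- The public part is a hash of $U^n$ and is stored in the next $U^n$.
- The secret part is a hash of $(U^n,V^n)$ that looks uniform to Eve. It is stored in the next $(U^n,V^n)$, together with the padded message.

Inequality (1) says that all these bits fit into the next block. Inequality (2) says that the secret check bits, the pad and the key can all be hidden from Eve.

## 3. The hashing lemma

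Call a quantity *negligible* if it is $O(2^{-\beta n})$ for some $\beta>0$. Write $\approx$ between random variables whose laws are at negligible total variation distance. Applying the same random map to both sides preserves $\approx$. Inside a tuple, "unif" denotes a uniform string independent of the other entries.

**Lemma.** Let $(\xi^n,\eta^n,\zeta^n)$ consist of $n$ i.i.d. copies of $(\xi,\eta,\zeta)$. Let $f,g$ be independent, uniformly random functions with $nr+O(1)$ and $nr'+O(1)$ output bits. Put $h=(f(\xi^n),g(\xi^n,\eta^n))$.

(i) If $r<H(\xi\mid\zeta)$ and $r+r'<H(\xi\eta\mid\zeta)$, then $(h,\zeta^n)\approx(\mathrm{unif},\zeta^n)$.

(ii) If $r'>H(\eta\mid\xi\zeta)$ and $r+r'>H(\xi\eta\mid\zeta)$, then $(\xi^n,\eta^n)$ can be recovered from $(h,\zeta^n)$ with negligible error probability.

In both parts, the distance or error probability is computed for fixed $f,g$ and then averaged over $f,g$. Taking $\eta$ constant and $g$ empty in (i) gives the case of a single hash.

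*Proof.* Fix $\gamma>0$ smaller than the slack in the assumed inequalities. Call a triple of sequences typical if $-\frac1n\log$ of each of

$$
p(\xi^n\mid\zeta^n),\qquad p(\eta^n\mid\xi^n,\zeta^n),\qquad p(\xi^n,\eta^n\mid\zeta^n)
$$

is within $\gamma$ of the corresponding conditional entropy. By Hoeffding's inequality, atypical triples have negligible total probability.

Let $J$ and $J'$ be the numbers of possible values of $h$ and $g$. Two distinct values of $(\xi^n,\eta^n)$ collide under $h$ with probability $1/J'$ if their first components agree, and with probability $1/J$ otherwise.

(i) Fix $\zeta^n$. For a value $x$ of $(\xi^n,\eta^n)$, let $w(x)=p(x\mid\zeta^n)$ if the triple is typical, and $w(x)=0$ otherwise. Put $w_i=\sum_{x:h(x)=i}w(x)$. The mean of $w_i$ does not depend on $i$, and

$$
\begin{aligned}
\sum_i\operatorname{Var}w_i
&=\sum_{x,x'}w(x)w(x')\Big(\Pr[h(x)=h(x')]-\frac1J\Big)\\
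&\le 2^{-n(H(\xi\eta\mid\zeta)-\gamma)}+\frac1{J'}\,2^{-n(H(\xi\mid\zeta)-\gamma)}.
\end{aligned}
$$

By Cauchy–Schwarz, $\mathbb E\sum_i|w_i-\mathbb Ew_i|\le(J\sum_i\operatorname{Var}w_i)^{1/2}$, which is negligible. Average over $\zeta^n$ and restore the negligible atypical mass.

(ii) Output the unique pair that is typical with $\zeta^n$ and has the given hash, if there is one. There are at most $2^{n(H(\xi\eta\mid\zeta)+\gamma)}$ typical candidates. At most $2^{n(H(\eta\mid\xi\zeta)+\gamma)}$ of them share the true first component. A wrong candidate therefore has the given hash with probability at most

$$
2^{n(H(\xi\eta\mid\zeta)+\gamma)}/J+2^{n(H(\eta\mid\xi\zeta)+\gamma)}/J',
$$

which is negligible. ∎

## 4. Proof of the theorem

### Step 1. Rates

Write $T=(U,V)$ and $\tilde T=(\tilde U,\tilde V)$. The pair $(0,0)$ is trivially achievable. By scaling any other pair down slightly, we may assume that (2) is strict.

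Append to $\tilde U$ a fair bit independent of everything else. This leaves (1) and (2) unchanged and makes $H(U\mid S)$ and $H(U\mid Y)$ at least $1$. Define the public and secret check rates

$$
a=\min\{H(U\mid S),H(U\mid Y)\}\ge1,\qquad c=H(T\mid Y)-a.
$$

Then $c=H(V\mid UY)+[I(U;S)-I(U;Y)]^+$, so (1) and (2) read

$$
a+c+R_M\le H(T\mid S),\qquad c+R_M+R_K<H(T\mid UZ). \tag{3}
$$

Fix $\delta\in(0,1)$ so small that the second inequality still holds with $2\delta$ added on the left.

### Step 2. One block

An *ideal block* consists of $n$ i.i.d. copies of $(S,U,V,X,Y,Z)$. Take four independent random hashes of it.

| String | Hash of | Bits per symbol |
|---|---|---|
| $A$ | $\tilde U^n$ | $a-\delta$ |
| $B$ | $\tilde T^n$ | $c+R_M$ |
| $F$ | $U^n$ | $a-\delta$ |
| $G=(C,P,K,D)$ | $T^n$ | $c,\ R_M,\ R_K,\ 2\delta$, respectively |

Round the lengths down, giving $B$ the same length as $(C,P)$. We call $(A,B)$ the *label* of the block. The strings $F,C,D$ are check bits, $P$ is a pad, and $K$ is the block's share of the key.

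The lemma gives four properties.

**(P1)** $(A,B)\approx\mathrm{unif}$. By (0), $H(\tilde U)=H(U\mid S)$ and $H(\tilde T)=H(T\mid S)$. Hence $a-\delta<H(\tilde U)$ and $a-\delta+c+R_M<H(\tilde T)$, and part (i) applies.

**(P2)** $F\approx\mathrm{unif}$. This is part (i), since $a-\delta<H(U)$.

**(P3)** $(G,A,F,Z^n)\approx(\mathrm{unif},A,F,Z^n)$. Apply part (i) with $\xi=T$ and $\zeta=(U,Z)$, and note that $A$ and $F$ are functions of $U^n$.

**(P4)** $T^n$ can be recovered from $(F,C,D,Y^n)$ with negligible error probability. This is part (ii), since $c+2\delta>H(V\mid UY)$ and $(a-\delta)+(c+2\delta)>H(T\mid Y)$.

The sum of the four errors has negligible mean. Fix hash functions for which that sum is negligible.

To *run a block with label* $\ell$, Alice first draws $\tilde T^n$ from its ideal conditional law given $(A,B)=\ell$. If $\ell$ has probability zero, she uses the unconditional law. At time $t$ she draws $X_t$ from $p(x\mid\tilde T_t,S_t)$. This is causal. At the end of the block she knows $T^n$, and hence $F$ and $G$.

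In an ideal block, $\tilde T^n$ is independent of $S^n$ and determines the label. So running a block with the ideal label distribution reproduces the ideal block exactly. By (P1):

> $(*)$ If a block is run with a random label $L\approx\mathrm{unif}$, chosen independently of that block's states, then $(L,\text{block})\approx((A,B),\text{ideal block})$.

### Step 3. The code

Assume for now that $W_Y(\cdot\mid s,x)\ne W_Y(\cdot\mid s,x')$ for some inputs $x,x'$ and some state $s$ of positive probability. Step 6 treats the remaining channels.

The two causal rules "always send $x$" and "send $x'$ in state $s$, and $x$ otherwise" give Bob different output laws. They form the inputs of a memoryless channel of positive capacity. So Alice can send bits to Bob, without secrecy, at a fixed rate $\rho>0$ with vanishing maximal error probability.

Fix an integer $k$. A message is $m=(m_1,\dots,m_k)$, where each $m_j$ has the length of $P$. Alice chooses $L_1$ uniformly. For $j=1,\dots,k$, she runs block $j$ with label $L_j=(A_j,B_j)$, computes $F_j$ and $G_j=(C_j,P_j,K_j,D_j)$, and sets

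$$
\boxed{\,A_{j+1}=F_j,\qquad B_{j+1}=(C_j,\ P_j\oplus m_j).\,}
$$

Finally she sends $L_{k+1},D_1,\dots,D_k$ with the rate-$\rho$ code. Her key is $\mathbf K=(K_1,\dots,K_k)$.

By (3), a total length of

$$
N=kn+\big\lceil n\,(H(T\mid S)+2k\delta)/\rho\big\rceil
$$

suffices. Other lengths are reached by adding a bounded number of idle channel uses. Taking $k$ large and $\delta$ small makes $\lim_n kn/N$ as close to $1$ as we wish, so the rates approach $(R_M,R_K)$.

From now on $k$ and $\delta$ are fixed and $n\to\infty$. Fix a message $m$. None of the bounds below depends on $m$.

### Step 4. Reliability

Suppose that $L_j\approx\mathrm{unif}$. Then $(*)$, (P2) and (P3) give $(F_j,G_j)\approx\mathrm{unif}$, and so $L_{j+1}\approx\mathrm{unif}$. By induction, $(*)$ applies to every block. Hence, except with negligible probability, the decoder of (P4) succeeds in every block when given the true check bits, and every $L_j$ equals the label computed from $\tilde T_j^n$.

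Bob first decodes $L_{k+1},D_1,\dots,D_k$. He then works backwards through $j=k,\dots,1$. The label $L_{j+1}$ gives him $F_j$, $C_j$ and $P_j\oplus m_j$. He recovers $T_j^n$ by (P4). From it he computes $K_j$, $P_j$ and $L_j$, and hence $m_j$. His error probability tends to $0$ uniformly in $m$.

### Step 5. Secrecy

We use a hybrid argument. In *experiment $j$*, each of $G_1,\dots,G_j$ is replaced, as soon as it is computed, by a fresh uniform string. The replacement is used in everything that follows, including the key. Experiment $0$ is the real code.

Experiments $j-1$ and $j$ agree until $G_j$ has been computed. In both, $L_j\approx\mathrm{unif}$ by the same induction as in Step 4. So $(*)$ and (P3) give

$$
(G_j,A_j,F_j,Z_j^n)\approx(\mathrm{unif},A_j,F_j,Z_j^n). \tag{4}
$$

Let $\Pi=(Z_i^n,K_i,D_i)_{i<j}$. The string $B_j$ is exactly uniform and independent of $(A_j,\Pi)$, because either $j=1$ or $(C_{j-1},P_{j-1})$ is fresh. Block $j$ depends on the past only through $(A_j,B_j)$. It is therefore conditionally independent of $\Pi$ given $A_j$.

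We can thus append $\Pi$ to both sides of (4) by the same random map $p(\Pi\mid A_j)$:

$$
(G_j,A_j,F_j,Z_j^n,\Pi)\approx(\mathrm{unif},A_j,F_j,Z_j^n,\Pi).
$$

The two experiments produce $(\mathbf K,Z^N)$ from these two tuples by the same random map, namely the rest of the protocol. Their laws of $(\mathbf K,Z^N)$ are therefore at negligible distance.

In experiment $k$, the message enters only through the strings $P_j\oplus m_j$, where $P_j$ is fresh and used nowhere else. The strings $K_j$ are fresh and do not affect the transmission. So in that experiment $(\mathbf K,Z^N)$ has law $\mathrm{unif}\otimes Q$, where $Q$ does not depend on $m$. Summing over the $k$ comparisons, the real code satisfies

$$
\max_m\big\|p_{\mathbf KZ^N\mid M=m}-\mathrm{unif}\otimes Q\big\|_{\rm TV}\le\varepsilon \tag{5}
$$

with $\varepsilon$ negligible. This gives key uniformity.

For any $p_M$, (5) puts the law of $(M,\mathbf K,Z^N)$ within $\varepsilon$ of $p_M\otimes\mathrm{unif}\otimes Q$, under which $I(M,\mathbf K;Z^N)=0$. Two laws on a set $\Omega$ at distance at most $\varepsilon\le\frac12$ have entropies within $\varepsilon\log|\Omega|+h_2(\varepsilon)$, where $h_2$ is the binary entropy. This is Fano's inequality applied to an optimal coupling. Applying it to the three entropies in the mutual information gives

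$$
\max_{p_M}I(M,\mathbf K;Z^N)\le O(N)\,\varepsilon+3h_2(\varepsilon)\to0.
$$

### Step 6. Channels on which Alice cannot influence Bob

Suppose that $W_Y(\cdot\mid s,x)$ does not depend on $x$ for any state of positive probability. Then $T-S-Y$ is a Markov chain, and (1) reads $0\le R_M\le-I(T;S\mid Y)$. So $R_M=0$, and $T-Y-S$ is also a Markov chain.

The finitely valued random variable $\Theta=p_{T\mid SY}(\cdot\mid S,Y)$ is therefore a function of $S$ alone and also a function of $Y$ alone. Moreover $T-\Theta-Y$ is a Markov chain. The strict form of (2) gives

$$
R_K<I(V;\Theta\mid U)-I(V;Z\mid U)\le I(V;\Theta\mid UZ)\le H(\Theta\mid Z).
$$

Alice draws each $X_t$ from $p(x\mid S_t)$. She and Bob both know $\Theta^N$, and they hash it at rate $R_K$ to get the same key. Part (i) of the lemma, with $\xi=\Theta$ and $\zeta=Z$, gives a hash satisfying (5). Semantic security follows as in Step 5. This completes the proof. ∎

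## 5. The non-causal theorem

**Corollary** (the inner bound of [2], quoted as Theorem 1 of [1]). If Alice knows the states in advance, the capacity region contains every nonnegative pair satisfying (1)–(2), for arbitrary $p_{UVX\mid S}$.

*Proof.* Put $\tilde U=U$ and $\tilde T=T$. Since $a-\delta<H(U\mid S)$ and $a-\delta+c+R_M<H(T\mid S)$, part (i) of the lemma with $\zeta=S$ gives

$$
(A,B,S^n)\approx(\mathrm{unif},S^n).
$$

Use this in place of (P1). To run a block, Alice now draws $T^n$ from its ideal conditional law given both the label and $S^n$. Then $(*)$ holds again. Assumption (0) was used only in Step 2, so the rest of the proof is unchanged. ∎

## 6. A remark on the original argument

In Case 2 of [1], the codewords have the form $(\mathbf u_i,\mathbf s_{ijkm},\tilde{\mathbf v}_{ijkm})$, and the index $k$ is the key. The likelihood encoder of [2] chooses uniformly among the indices for which $\mathbf s_{ijkm}$ equals the actual state sequence $\mathbf s$. That set of indices depends on all of $\mathbf s$.

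The causal implementation in [1] instead chooses uniformly among all indices, and then overwrites $\mathbf s_{ijkm}$ with $\mathbf s$ symbol by symbol. This is a different encoder, and the guarantees of [2] do not transfer to it.

For example, let $S$ and $X=\tilde V$ be independent fair bits. Let $Y=(X,S)$ and $V=(\tilde V,S)$, and let $U$ and $Z$ be constant. Then (1)–(2) allow key rate $2$. But a key $K$ chosen independently of the states satisfies

$$
I(K;Y^n)=I(K;X^n\mid S^n)\le n,
$$

so that implementation cannot exceed key rate $1$. The proof in Section 4 does not use this step, and it shows that the theorem itself is correct.

## References

1. T. S. Han and M. Sasaki, "Wiretap channels with causal and non-causal state information: revisited," arXiv:2001.03482.
2. A. Bunin, Z. Goldfeld, H. H. Permuter, S. Shamai, P. Cuff and P. Piantanida, "Key and message semantic-security over state-dependent channels," *IEEE Trans. Inf. Forensics Security* 15 (2020), 1541–1556; arXiv:1708.04283.
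3. Z. Goldfeld, P. Cuff and H. H. Permuter, "Wiretap channels with random states non-causally available at the encoder," *IEEE Trans. Inf. Theory* 66 (2020), 1497–1519.
4. Y.-K. Chia and A. El Gamal, "Wiretap channel with causal state information," *IEEE Trans. Inf. Theory* 58 (2012), 2838–2849.
5. H. Fujita, "On the secrecy capacity of wiretap channels with side information at the transmitter," *IEEE Trans. Inf. Forensics Security* 11 (2016), 2441–2452.
6. T. S. Han and M. Sasaki, "Wiretap channels with causal state information: strong secrecy," *IEEE Trans. Inf. Theory* 65 (2019), 6750–6765.
7. D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory* 19 (1973), 471–480.
8. M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," arXiv:1203.0730.
9. J. M. Renes and R. Renner, "Noisy channel coding via privacy amplification and information reconciliation," *IEEE Trans. Inf. Theory* 57 (2011), 7377–7385.
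10. G. Böcherer and R. Mathar, "Operating LDPC codes with zero shaping gap," arXiv:1106.1944.
11. M. Mondelli, S. H. Hassani and R. Urbanke, "How to achieve the capacity of asymmetric channels," arXiv:1406.7373.
12. R. A. Chou and M. R. Bloch, "Polar coding for the broadcast channel with confidential messages: a random binning analogy," arXiv:1411.0281.
13. R. A. Chou, "Explicit wiretap channel codes via source coding, universal hashing, and distribution approximation, when the channels' statistics are uncertain," arXiv:2002.01924.
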